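\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fU}{{\mathfrak U}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Solvable varieties of Lie algebras]
{The finite basis problem for solvable Lie algebras\\
and iterated symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic 0 we prove that all solvable varieties of Lie algebras are finitely based if and only if the iterated symmetric algebras of the field satisfy a Hilbert basis theorem. We do not decide whether these equivalent statements are true. The same method gives an unconditional finite basis theorem for identities in finitely many variables in a family of varieties of nilpotent length three.
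\end{abstract}

\maketitle

Throughout, $K$ is a field of characteristic 0. Commutators are left normed, and $\gamma_i(\fg)$ and $\fg^{(i)}$ are the terms of the lower central and derived series of $\fg$. We write $\fA$ for the variety of abelian Lie algebras and $\fN_c$ for that of nilpotent algebras of class at most $c$. For a vector space $X$ we denote by $L(X)$ the free Lie algebra, by $S(X)$ the symmetric algebra and by $S^+(X)$ its augmentation ideal. General facts on varieties can be found in \cite{B}.

In positive characteristic M.\,R. Vaughan-Lee \cite{VL} and V.\,S. Drensky \cite{D1} found solvable varieties of Lie algebras with no finite basis of identities. Drensky \cite{D2} then gave locally finite examples and a chain of varieties ordered like the real line. Whether anything similar exists in characteristic 0 is the Specht problem for Lie algebras \cite[Problem 8.9]{D3}. It is open already for solvable varieties. Finite bases are known for the subvarieties of $\fN_c\fA$ (A.\,N. Krasilnikov \cite{Kr}) and of $\fA\fN_2$ (I.\,B. Volichenko \cite{Vo}), and for finite-dimensional algebras (A.\,V. Iltyakov \cite{I}). Krasilnikov reduces his case to the Hilbert basis theorem. We give a reduction to commutative algebra which works for every derived length, and we show that nothing is lost in it.

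An \emph{operator space} is a vector space $X$ with a family of linear operators. A subspace is \emph{admissible} if it is invariant under all of them, and $X$ is \emph{noetherian} if its admissible subspaces satisfy the ascending chain condition. We make $S(X)$ an operator space by taking the multiplications by the elements of $S^+(X)$, together with the derivations which extend the operators of $X$. Forgetting the product and repeating this, we obtain operator spaces
\[
S_0(X)=X,\qquad S_{k+1}(X)=S(S_k(X)).
\]
For example, let $X=K$, with no operators. Then $S_1(K)=K[t]$. The admissible subspaces of $S_2(K)=K[x_0,x_1,\ldots]$ are the ideals invariant under the derivations $x_i\mapsto x_{i+j}$, $j\geq1$.

\begin{theorem}\label{main}
The following conditions are equivalent.

{\rm(i)} Every solvable variety of Lie algebras over $K$ is finitely based.

{\rm(ii)} Every free solvable Lie algebra with two generators satisfies the ascending chain condition on verbal ideals.

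{\rm(iii)} The operator space $S_k(K)$ is noetherian for every $k$.
\end{theorem}

Clearly (i) implies (ii). The rest of the proof is divided into five steps. The main point, in Step 3, is to cover a free solvable algebra by a much larger Lie algebra, some of whose derivations act, up to lower terms, as multiplications in a polynomial ring.

\medskip

1. A \emph{tower} is a sequence of vector spaces $W=(W_0,\ldots,W_k)$ in which $W_i$ is a module over $S(W_{i-1})$ for $i\geq1$. A morphism of towers is a sequence of linear maps $\varphi_i$ such that
\[
\varphi_i(wa)=\varphi_i(w)\cdot S(\varphi_{i-1})(a),\qquad w\in W_i,\ a\in S(W_{i-1}).
\]
The spaces $S_0(X),\ldots,S_k(X)$ form a tower ${\bf S}(X)$. A morphism from ${\bf S}(X)$ is determined by the linear map $\varphi_0$ and the elements $\varphi_1(1),\ldots,\varphi_k(1)$. These data are arbitrary, and for a fixed $f$ the element $\varphi_k(f)$ depends on them polynomially. We call $\varphi:{\bf S}(Y)\to{\bf S}(X)$ \emph{normalized} if all $\varphi_i(1)$, $i\geq1$, have constant term 1. A composition of normalized morphisms is normalized.

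\emph{Every admissible subspace of $S_k(X)$ is invariant under the normalized endomorphisms with $\varphi_0={\rm id}$.}

For $a\in S^+(S_{i-1}(X))$ let $\mu(i,a)$ be the endomorphism with $\varphi_0={\rm id}$, $\varphi_i(1)=1+a$ and $\varphi_j(1)=1$ for the other $j\geq1$. The endomorphisms in question are the products $\mu(k,a_k)\circ\cdots\circ\mu(1,a_1)$, so it suffices to consider $\mu(i,a)$. As a functor of the vector space $Y=S_i(X)$ we can write
\[
S_k(X)=S_{k-i}(Y)=\bigoplus_{n\geq0}Y^{\otimes n}\otimes_{K\Sigma_n}Q_n,
\]
where $Q_n$ is a module over the symmetric group $\Sigma_n$. Let $a_{(j)}$ be the multiplication by $a$ in the $j$-th tensor factor. On the $n$-th summand $\mu(i,a)$ acts as $\prod_j(1+a_{(j)})$, the sum of the elementary symmetric functions of the $a_{(j)}$. The operator of $S_k(X)$ which comes from the multiplication by $a^r$ acts as $\sum_ja_{(j)}^r$. By Newton's formulas each elementary symmetric function is a polynomial in these power sums, with rational coefficients independent of $n$. Since an element has only finitely many nonzero components, the assertion follows.

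\medskip

2. We call $X$ \emph{strongly noetherian} if all $S_k(X)$ are noetherian. This property depends only on the linear span of the operators. It is preserved when we add operators and when we pass from $X$ to $S(X)$.

(a) \emph{If $X$ is strongly noetherian and $Y$ is admissible, then $X/Y$ and $Y$ are strongly noetherian.}

For $X/Y$ we take preimages under $S_k(X)\to S_k(X/Y)$. Now let $N\subseteq S_k(Y)$ be admissible. Let $\widetilde N\subseteq S_k(X)$ be the sum of the spaces $\varphi_k(N)$ over all normalized $\varphi$ for which $\varphi_0$ is the inclusion. Then $\widetilde N$ is invariant under $\mu(i,\tau a)$, $\tau\in K$. Taking the coefficient of $\tau$, we see that it is invariant under all operators which come from multiplications. If $\omega$ comes from an operator of $X$ and $f\in N$, then $\omega\varphi_k(f)-\varphi_k(\omega f)$ is the derivative of $\varphi_k(f)$ with respect to the parameters $\varphi_i(1)$ in the directions $\omega\varphi_i(1)$. These directions have constant term 0, so the derivative lies in $\widetilde N$. Hence $\widetilde N$ is admissible.

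Choose a linear projection $\pi_0:X\to Y$ and put $\pi_i=S(\pi_{i-1})$. Step 1 applies to every $\pi\circ\varphi$ and gives $\pi_k(\widetilde N)=N$. Thus $N\mapsto\widetilde N$ preserves strict inclusions.

(b) \emph{Let $X_0\subseteq X_1\subseteq\cdots$ be a filtration with union $X$. Suppose that each operator $\omega$ is given a degree $d$ with $\omega X_n\subseteq X_{n+d}$ for all $n$, and let $\gr X$ carry the induced operators. If $\gr X$ is strongly noetherian, then so is $X$.}

Indeed, the filtration extends to $S_k(X)$, and $\gr S_k(X)=S_k(\gr X)$. By induction on $k$ the operators of the latter space are linear combinations of those induced from $S_k(X)$. Hence $N\mapsto\gr N$ takes admissible subspaces to admissible ones. It also preserves strict inclusions.

We call $X$ \emph{good} if $X\oplus K^m$ is strongly noetherian for every $m$, where the operators vanish on $K^m$. Assertions (a) and (b) hold for good spaces as well. On direct sums the operators act componentwise, and on tensor products they act by the Leibniz rule.

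(c) \emph{Let $X$ be good. Then $S(X)^r\oplus X^r$ is good for every $r$, where the multiplications by $S^+(X)$ vanish on $X^r$. Every finite direct sum of tensor powers of $X$ is good.}

Let $I$ be the ideal of $S(X\oplus K^n)$ generated by $K^n$. By (a), $I/I^2\cong S(X)^n$ is strongly noetherian, and the multiplications act on it through $S^+(X)$. The spaces $X$ and $K$ are subquotients of $S(X)$ annihilated by the multiplications. Taking $n=2r+m$ we obtain the first assertion. In particular $X^r$ is good, and therefore so is $S(X^r)^q$. For large $r$ and $q$ this space has a given finite sum of tensor powers of $X$ as a subquotient annihilated by the multiplications.

Applying (a) and (c) to the tensor powers of $X\oplus S(X)$, we see that if $X$ is good, then so is
\begin{equation}\label{G}
G(X)=X\oplus\bigl(X\otimes X\otimes S(X)\bigr).
\end{equation}
Here the operators of $X$ act on every factor. The elements of $S^+(X)$ annihilate the first summand and multiply the last factor of the second.

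\medskip

3. Let $\fg$ be any Lie algebra. We use the standard presentation whose space of generators is $\fg$ itself. Let $s:\fg\to L(\fg)$ be the inclusion of the generators, and put
\[
R(\fg)=\ker(L(\fg)\to\fg),\qquad E_c(\fg)=L(\fg)/\gamma_{c+1}(R(\fg)),\qquad M(\fg)=R(\fg)/\gamma_2(R(\fg)).
\]
The ideal $R(\fg)$ is generated by the elements $\rho(x,y)=[sx,sy]-s[x,y]$. The space $M=M(\fg)$ is a right $U(\fg)$-module, with $mz=[m,sz]$. We filter it by
\[
M_n=\sum_{x,y\in\fg}\rho(x,y)U_n,
\]
where $U_n$ is spanned by the products of at most $n$ elements of $\fg$. Then $\gr M$ is a homomorphic image of the $S(\fg)$-module $\fg\otimes\fg\otimes S(\fg)$. The Jacobi identity for $sx,sy,su$ gives
\begin{equation}\label{cocycle}
\rho(x,y)u+\rho(y,u)x+\rho(u,x)y\in M_0.
\end{equation}

We need two kinds of derivations of $L(\fg)$. Both preserve $R(\fg)$, so they act on all $E_c(\fg)$.

First, a derivation $\delta$ of $\fg$ lifts by the rule $sx\mapsto s(\delta x)$. The lift sends $\rho(x,y)$ to $\rho(\delta x,y)+\rho(x,\delta y)$. Hence it preserves each $M_n$, and its action on $\gr M$ comes from the action of $\delta$ on $\fg\otimes\fg\otimes S(\fg)$.

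Second, for $u,z_1,\ldots,z_j\in\fg$, $j\geq0$, we define a derivation $D$ by
\begin{equation}\label{D}
D(sx)=[\rho(x,u),sz_1,\ldots,sz_j],\qquad x\in\fg.
\end{equation}
Its image lies in $R(\fg)$, so it acts on $M$ as a $U(\fg)$-linear map. Put $a=z_1\cdots z_j$. Modulo $M_j$ we have, by (\ref{cocycle}),
\begin{align*}
D\rho(x,y)&=\rho(x,u)ay-\rho(y,u)ax-\rho([x,y],u)a\\
&\equiv\bigl(\rho(x,u)y-\rho(y,u)x\bigr)a\equiv\rho(x,y)ua.
\end{align*}
(This computation is a form of Cartan's homotopy formula.) Therefore $D$ has degree $j+1$ and \emph{acts on $\gr M$ as the multiplication by the monomial $uz_1\cdots z_j$}. Such monomials span $S^+(\fg)$.

Now regard Lie algebras as operator spaces, with all their derivations as operators. Filter $E_1(\fg)$ by the subspaces $s\fg+M_n$. Since $D(s\fg)\subseteq M_j$, the operator of degree $j+1$ induced by $D$ vanishes on the image of $s\fg$. So, with respect to our two kinds of derivations, $\gr E_1(\fg)$ is a quotient of the space $G(\fg)$ from (\ref{G}). By Step 2, \emph{if $\fg$ is good, then $E_1(\fg)$ is good}.

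\medskip

4. We prove that (iii) implies (i). Give the variable $x_i$ of $S_2(K)$ the degree $i+1$. All operators raise the degree, and the dimensions of the homogeneous components are unbounded. Hence every $K^m$, with zero operators, is a subquotient of $S_2(K)$. By (iii) and Step 2 the space $K$ is good, and so is $K[t]=S(K)$. It follows that the abelian Lie algebra $\fg_1$ of countable dimension is good. By Step 3 all the algebras $\fg_{n+1}=E_1(\fg_n)$ are good.

Let $F_n$ be the free algebra of countable rank in $\fA^n$. We construct epimorphisms $p_n:\fg_n\to F_n$, starting with an isomorphism $p_1$. Lift $p_n$ to a linear map $\fg_n\to F_{n+1}$ whose image contains the free generators. The resulting epimorphism $L(\fg_n)\to F_{n+1}$ takes $R(\fg_n)$ into the abelian kernel of $F_{n+1}\to F_n$. Hence it factors through $\fg_{n+1}$.

For a system of identities $T$ the verbal ideal $T(\fg_n)$ is spanned by values of multilinear polynomials. It is therefore invariant under derivations, and $p_n(T(\fg_n))=T(F_n)$. Since $\fg_n$ is noetherian, the verbal ideals of $F_n$ satisfy the ascending chain condition. This gives (i).

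\medskip

5. We prove that (ii) implies (iii). Suppose that $S_k(K)$ has a strictly ascending infinite chain of admissible subspaces.

An endomorphism of ${\bf S}(K)$ is determined by $\varphi_0(1),\ldots,\varphi_k(1)$. The endomorphisms for which all these elements are scalars act diagonally on the basis of iterated monomials. They define an ${\mathbb N}^{k+1}$-grading of $S_k(K)$, and the operators which come from monomials are homogeneous for it. Passing to leading forms in the lexicographic order, we may assume that the members of the chain are graded. If all $\varphi_i(1)$ have nonzero constant terms, then $\varphi$ is the product of a diagonal endomorphism and one of those in Step 1. So it preserves each member $N$ of the chain. Since $\varphi_k(f)$ depends polynomially on the $\varphi_i(1)$, the space $N$ is invariant under all endomorphisms of the tower.

Let $F$ be the free algebra of rank 2 in $\fA^{k+2}$, with its usual grading, and let $A_i=F^{(i+1)}/F^{(i+2)}$, $0\leq i\leq k$. Write $A_i=B_i\oplus W_i$, where $B_i$ is the nonzero homogeneous component of least degree and $W_i$ is the sum of the other components. The commutator makes $W=(W_0,\ldots,W_k)$ a tower, and every endomorphism of $F$ induces an endomorphism of $W$.

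We claim that ${\bf S}(K)$ is a retract of $W$. All $A_i$ are infinite-dimensional and have finite-dimensional components. By the Shirshov--Witt theorem $F^{(i+1)}/F^{(i+3)}$ is free metabelian for $i<k$. Hence there is an $S(A_i)$-linear map (the Magnus embedding)
\[
A_{i+1}\to A_i\otimes S(A_i)=A_i\otimes S(B_i)\otimes S(W_i),\qquad [b,a]\mapsto b\otimes a-a\otimes b.
\]
Choose $0\neq a\in B_i$ and a nonzero homogeneous $b\in W_i$ of degree so large that $u_{i+1}=[b,a]$ lies in $W_{i+1}$. Take linear forms $\beta$ on $A_i$ and $\alpha$ on $S(B_i)$ with $\beta(b)=\alpha(a)=1$ and $\alpha(1)=0$. Composing with $\beta\otimes\alpha\otimes{\rm id}$, we get an $S(W_i)$-linear map $\theta_{i+1}:W_{i+1}\to S(W_i)$ with $\theta_{i+1}(u_{i+1})=1$. Choose also $u_0\in W_0$ and a linear form $\pi_0$ on $W_0$ with $\pi_0(u_0)=1$. The rules
\[
\iota_i(1)=u_i,\qquad \pi_{i+1}=S(\pi_i)\circ\theta_{i+1}
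\]
define morphisms $\iota:{\bf S}(K)\to W$ and $\pi:W\to{\bf S}(K)$ with $\pi\circ\iota={\rm id}$.

For a member $N$ of the chain let $N(W)\subseteq W_k\subseteq F$ be the sum of the spaces $\varphi_k(N)$ over all morphisms $\varphi:{\bf S}(K)\to W$. It is invariant under the endomorphisms of $F$. Substitute $x+\tau[x,z]$ for each free generator $x$, where $z\in F$, and take the coefficient of $\tau$. This shows that $N(W)$ is an ideal, and hence a verbal ideal. Since $\pi_k(N(W))=N$, these ideals form a strictly ascending chain, contrary to (ii). Theorem \ref{main} is proved.

\medskip

In some cases the commutative problem produced by Step 3 can be solved. Recall that a variety satisfies the Capelli identities of rank $m+1$ if it satisfies every multilinear identity which is alternating in $m+1$ of its variables.

\begin{theorem}\label{local}
Let $\fU$ be a subvariety of $\fN_c\fN_e$ which satisfies the Capelli identities of some rank. Then for every $d$ the free algebras of finite rank in the product $\fU\fN_d$ satisfy the ascending chain condition on verbal ideals. Thus, within $\fU\fN_d$, every system of identities in finitely many variables is equivalent to a finite subsystem.
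\end{theorem}

For example, $\fU$ may be generated by any extension of a nilpotent Lie algebra by a finite-dimensional nilpotent one.

\begin{proof}
1. We begin with a form of the Higman--Cohen argument \cite{H,C}. Let $\Lambda$ be a polynomial algebra in finitely many variables, $\Lambda^+$ its augmentation ideal and $Z$ a free $\Lambda$-module of finite rank. For $a\in\Lambda^+$ we denote by $\partial_a$ the operator which the multiplication by $a$ induces, by the Leibniz rule, on any polynomial functor of $Z$.

\emph{Let $H$ be a finitely generated module over a finitely generated commutative algebra $B$. Then the $B\otimes S(Z)$-submodules of $H\otimes S(Z)$ invariant under all $\partial_a$ satisfy the ascending chain condition.}

We may assume that $B$ is a polynomial algebra and $H$ is free. Passing to leading forms, we may consider only submodules $N=\bigoplus N_n$ graded by the degree in $Z$. Represent the elements of $N_n$ by symmetric tensors in $H\otimes Z^{\otimes n}$. Let $N^\sharp\subseteq\bigoplus_nH\otimes Z^{\otimes n}$ be the least $B$-submodule which contains these tensors and is closed under two operations: multiplying a tensor factor by an element of $\Lambda$, and inserting a new factor from $Z$ in any position.

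Let $f\in N_n$ and $g\in\Lambda^{\otimes n}$. The image of $gf$ in $H\otimes S(Z)$ does not change if we replace $g$ by its average over $\Sigma_n$. The algebra $(\Lambda^{\otimes n})^{\Sigma_n}$ is generated by the sums $\sum_ja_{(j)}$, $a\in\Lambda^+$, so this image lies in $N$. Hence the image of $N^\sharp$ is $N$.

Fix monomial orders on $H$ and $Z$, and order the monomials $h\otimes z_1\otimes\cdots\otimes z_n$ lexicographically for each $n$. Multiplications by monomials and insertions of monomials preserve this order. By the lemmas of Dickson and Higman \cite{H}, in every infinite sequence of monomials some term is obtained from an earlier one by these operations. Therefore the sets of leading monomials of an ascending chain of spaces $N^\sharp$ stabilize, and so does the chain.

\smallskip

2. We say that a polynomial functor has at most $\ell$ rows if it is a direct sum of Schur functors with at most $\ell$ rows.

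\emph{Let $C$ be a commutative algebra and $\Psi$ a $C$-module in the category of polynomial functors, both with at most $\ell$ rows. Suppose that $C(K^\ell)$ is a finitely generated algebra and $\Psi(K^\ell)$ is a finitely generated module. Then the $C(Z)$-submodules of $\Psi(Z)$ invariant under all $\partial_a$ satisfy the ascending chain condition.}

We use Hilbert's averaging argument; for a similar use of it with shuffle algebras see A. Khoroshkin \cite{Kh}. Put $Y=K^\ell$ and
\[
\widetilde C=C(Y)\otimes S(Y^*\otimes Z),\qquad \widetilde\Psi=\Psi(Y)\otimes S(Y^*\otimes Z).
\]
Associate with $f\in\Psi(Z)$ the polynomial map $g\mapsto\Psi(g)f$ on ${\rm Hom}(Z,Y)$. By the Cauchy formula this identifies $\Psi(Z)$ with the $GL(Y)$-invariants of $\widetilde\Psi$. In the same way $C(Z)$ is identified with the invariants of $\widetilde C$. These identifications respect the products and the operators $\partial_a$. For a submodule $N$ the Reynolds operator gives $(\widetilde CN)^{GL(Y)}=N$. The modules $\widetilde CN$ satisfy the ascending chain condition by Part 1, applied to $Y^*\otimes Z$.

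\smallskip

3. Let $\fU$ satisfy the Capelli identities of rank $m+1$, and put $P(X)=L(X)/\gamma_{e+1}(L(X))$. Let $J(X)$ be the ideal of the free associative algebra on $X$ consisting of all $w$ for which
\[
y\,w({\rm ad}\,x_1,\ldots,{\rm ad}\,x_n)=0
\]
is an identity of $\fU$. Let $\fr(X)\subseteq S(P(X))=\gr U(P(X))$ be the associated graded ideal of the image of $J(X)$ in $U(P(X))$. Alternation in $m+1$ variables vanishes modulo $J$. Hence the functor
\[
A(X)=S(P(X))/\fr(X)
\]
has at most $m$ rows.

Now let $F$ be a free algebra of finite rank in $\fU\fN_d$, and put
\[
\fn=F/\gamma_{d+1}(F),\qquad \fg=E_e(\fn),\qquad \fh=E_c(\fg),\qquad \fk=\ker(\fh\to\fn).
\]
The algebra $\fn$ is finite-dimensional. Lifting twice, as in Step 4 above, we obtain an epimorphism $p:\fh\to F$ with $p(\fk)\subseteq\gamma_{d+1}(F)\in\fU$. For a system of identities $T$ put $N=T(\fh)+\fU(\fk)$, where $\fU(\fk)$ is the verbal ideal of $\fk$ defined by $\fU$. Then $p(N)=T(F)$. The space $N$ is invariant under the derivations (\ref{D}) of $\fh$ and under the lifts of the derivations (\ref{D}) of $\fg$, since all of them preserve $\fk$. It suffices to show that an ascending chain of such spaces $N$ stabilizes in $\fg$ and in each of the factors $\gamma_i(R(\fg))/\gamma_{i+1}(R(\fg))$, $1\leq i\leq c$.

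The $i$-th factor is the image of $M(\fg)^{\otimes i}$ under the commutator map. Take the preimage of the part of $N$ in this factor, then its associated graded space, and then the preimage $N'$ of the latter in $\fg^{\otimes2i}\otimes S(\fg)^{\otimes i}$. By Step 3, $N'$ is invariant under the multiplications by $\sum_{j=1}^ib_{(j)}$, $b\in S^+(\fg)$, and under the derivations (\ref{D}) of $\fg$.

Let $r\in\fr$ be multilinear and homogeneous of degree $q$ in $S(P(X))$. It is the leading form of the image of a multilinear $w\in J$. If $k_1,\ldots,k_n$ lie in the image $\bar\fk$ of $\fk$ in $\fg$, then $M(\fg)w(k_1,\ldots,k_n)$ comes from $\fU(\fk)$. Since $\bar\fk\in\fN_e$, the element $w(k_1,\ldots,k_n)$ lies in $U_q$ and has the class $r(k_1,\ldots,k_n)$. Therefore $N'$ contains every tensor in which one of the factors from $S(\fg)$ is a multiple of $r(k_1,\ldots,k_n)$.

We pass to associated graded spaces twice more. First we use the filtration $\fg\supseteq\bar\fk\supseteq\gamma_2(\bar\fk)\supseteq\cdots$, which replaces $\fg$ by $\fn\oplus P(M(\fn))$. It induces a finite filtration in each total degree of $S(\fg)^{\otimes i}$, and $N'$ is graded by this degree. Then we use the filtration of $M(\fn)$ from Step 3. Both passages preserve strict inclusions. Put
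\[
\Lambda=S(\fn),\qquad Z=\fn\otimes\fn\otimes\Lambda,\qquad Q(X)=\fn\oplus P(X).
\]
Taking preimages under the maps induced by $Z\to\gr M(\fn)$, we obtain a subspace of $Q(Z)^{\otimes2i}\otimes S(Q(Z))^{\otimes i}$. It is invariant under the multiplications by $\sum_jb_{(j)}$, $b\in S^+(Q(Z))$. By Step 3 for $\fn$, it is invariant under all $\partial_a$. The classes of the multiples of the elements $r(k_1,\ldots,k_n)$ show that it contains every tensor with a factor in $\fr(Z)$. So it is the preimage of a subspace
\[
N''\subseteq Q(Z)^{\otimes2i}\otimes C(Z),\qquad C(X)=\bigl(S(\fn)\otimes A(X)\bigr)^{\otimes i}.
\]
The sums $\sum_jb_{(j)}$ generate $C(Z)^{\Sigma_i}$, so $N''$ is a module over this algebra.

Finally, let $\Psi(X)=Q(X)^{\otimes2i}\otimes K\Sigma_i\otimes C(X)$, with $\Sigma_i$ acting diagonally on the last two factors. We identify $Q(Z)^{\otimes2i}\otimes C(Z)$ with $\Psi(Z)^{\Sigma_i}$. Averaging over $\Sigma_i$ gives $(C(Z)N'')^{\Sigma_i}=N''$. The functors $C$ and $\Psi$ have at most $i(m+2e)$ rows, so the modules $C(Z)N''$ stabilize by Part 2.

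For the remaining factor $\fg$ the last two passages lead to subspaces of $Q(Z)$ invariant under all $\partial_a$. Here Part 2 applies with $C=K$.
\end{proof}

Theorem \ref{main} also connects the Specht problem with commutative algebras in the category of polynomial functors, called $GL$-algebras or twisted commutative algebras. J. Draisma \cite{Dr} proved that the finitely generated ones are topologically noetherian. Whether their ideals satisfy the ascending chain condition is recorded as an open question in \cite{CDS}.

\begin{corollary}\label{alternative}
If the conditions of Theorem \ref{main} hold, then every finitely generated $GL$-algebra over $K$ satisfies the ascending chain condition on $GL$-invariant ideals. If they fail, then there is a chain of solvable varieties of Lie algebras over $K$, ordered like $\mathbb R$, with pairwise different codimension sequences.
\end{corollary}

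\begin{proof}
Let the conditions hold, and let $\Phi$ be a polynomial functor of finite length. The space $V=K[t]$ is good, so $\Phi(V)$ is good by Step 2 and $S(\Phi(V))$ is noetherian. A $GL$-invariant ideal is a subfunctor. Hence it is invariant under the derivations induced by all linear operators of $V$, and is admissible.

Let the conditions fail. The free Lie algebra $L$ of countable rank then has a verbal ideal $T=\bigoplus T_n$ which contains some $L^{(k)}$ and is not finitely generated as a verbal ideal. Let $T_n^+\subseteq T_n$ consist of the consequences of the identities of $T$ of smaller degree. There are infinitely many $n$ with $T_n^+\neq T_n$. Following the argument of \cite[Theorem 2]{D2}, which goes back to A.\,Yu. Ol'shanskii, we index them by the rational numbers as $n(r)$. For $\alpha\in\mathbb R$ the space
\[
\sum_nT_n^++\sum_{r>\alpha}T_{n(r)}
\]
is a verbal ideal. It contains $[T,L]$, and hence $L^{(k+1)}$. These ideals decrease strictly as $\alpha$ grows, and so do their multilinear parts.
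\end{proof}

\begin{remark}
The conditions of Theorem \ref{main} imply the finite basis property for solvable varieties of Lie algebras graded by a finite abelian group $\Gamma$. To see this, repeat Steps 3 and 4 with derivations of degree $0\in\Gamma$ only, starting from $|\Gamma|$ copies of $K[t]$. Now (\ref{D}) supplies the multiplications by the monomials of degree 0. Let $Y$ be spanned by those of length at most $|\Gamma|$, and $Y'$ by all monomials of length less than $|\Gamma|$. Every monomial is a product of one from $Y'$ and several from $Y$. Hence $\gr E_1(\fg)$ is a quotient of $\fg\oplus(\fg\otimes\fg\otimes Y'\otimes S(Y))$. If $\fg$ is good, then so is $X=\fg\oplus Y\oplus Y'$. The space above is a subquotient of a finite sum of tensor powers of $X\oplus S(X)$, so it is good too.
\end{remark}

\begin{remark}
Condition (iii) holds for $k\leq2$ by Part 1 of the proof of Theorem \ref{local}. We have not been able to prove or disprove it for $k=3$, so the Specht problem itself remains open. By Step 5, a counterexample for $k=3$ would give an infinitely based subvariety of $\fA^5$, defined within $\fA^5$ by identities in two variables. In characteristic $p$, where the examples of \cite{VL,D1,D2} exist, (iii) fails already for $k=2$, because all the ideals $(x_0^p,\ldots,x_n^p)$ are admissible.
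\end{remark}

\end{document}
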